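\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\BH}{BH}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{\bf The growth of the Bohnenblust--Hille constants\\ for Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the best constant in the Bohnenblust--Hille inequality for complex $m$-homogeneous polynomials and the optimal Lorentz space $\ell_{\frac{2m}{m+1},1}$ is $m/\sqrt{\log m}$, up to a factor $O(\log\log m)$. For $\ell_{\frac{2m}{m+1},q}$ with $1\le q<2$, the same upper and lower estimates hold when raised to the power $2/q-1$. This replaces the exponential bound of Defant and Masty{\l}o by one with the sharp polynomial exponent, and answers the two problems they posed. The proof combines random restrictions, entropy, and a complexified Knothe map.
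\end{abstract}

\section{Introduction and classical results}

Throughout, $p=\frac{2m}{m+1}$. Bohnenblust and Hille \cite{BH} showed that the $\ell_p$-norm of the coefficients of an $m$-homogeneous polynomial on $\mathbb C^n$ is controlled by its supremum on the polydisc, with a constant independent of $n$. Fournier \cite{Fo} and Blei and Fournier \cite{BF} replaced $\ell_p$, in the multilinear version, by the Lorentz space $\ell_{p,1}$. Defant and Masty{\l}o \cite{DM} singled out $\ell_{p,1}$ as the optimal symmetric space for these inequalities and studied the growth of the constants in $m$. This growth is our subject.

For $1\le q\le2$ and a finite family $x$ with decreasing rearrangement $x^*$, put
\[
\|x\|_{p,q}=\Big(\sum_k (x_k^*)^q\big(k^{q/p}-(k-1)^{q/p}\big)\Big)^{1/q}.
\]
Let $\BH^{\rm pol}_{\ell_{p,q}}(m)$ be the least $C$ such that $\|\widehat f\|_{p,q}\le C\|f\|_\infty$ for every $n$ and every $m$-homogeneous polynomial $f=\sum\widehat f(\alpha)z^\alpha$ on $\mathbb C^n$. Allowing only $m$-linear forms defines $\BH^{\rm mult}_{\ell_{p,q}}(m)\le \BH^{\rm pol}_{\ell_{p,q}}(m)$.

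\medskip
\noindent{\bf The multilinear BH-inequality.}
Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved $\BH^{\rm mult}_{\ell_p}(m)\le Cm^{(1-\gamma)/2}$, where $\gamma$ is Euler's constant. For $q=\frac{2k}{k+1}$, the estimate in \cite{DM} is polynomial in $m$ when $m-k$ is fixed, but exponential when $k$ is fixed. The first problem of \cite{DM} concerns $k=1$.

\begin{problem}
Is $\BH^{\rm mult}_{\ell_{p,1}}(m)$ bounded by a power of $m$?
\end{problem}

\noindent It is. Theorems \ref{lower} and \ref{upper} give
\[
c\,m^{0.73}\le \BH^{\rm mult}_{\ell_{p,1}}(m)\le \frac{Cm}{\sqrt{\log m}} .
\]

\noindent{\bf The polynomial BH-inequality.}
For $\ell_p$, an exponential bound was proved in \cite{DFOOS} and a subexponential one in \cite{BPS}. Recently Pellegrino and Teixeira \cite{PT} obtained a polynomial bound, and in \cite{PT2} they report the bound $m^{1/2+o(1)}$. These estimates do not pass to $\ell_{p,q}$ with $q<p$, since the norm of the inclusion is unbounded in the dimension. The best estimate we know of for $\ell_{p,1}$ is the main polynomial result of \cite{DM},
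\[
\BH^{\rm pol}_{\ell_{p,1}}(m)\le C(\varepsilon)(\sqrt2+\varepsilon)^m .
\]
It leaves open the following part of the second problem of \cite{DM}.

\begin{problem}
Does $\BH^{\rm pol}_{\ell_{p,1}}(m)$ grow subexponentially?
\end{problem}

\noindent Our main result, also contained in Theorems \ref{lower} and \ref{upper}, is that for all $1\le q<2$ and $m\ge3$
\begin{equation}\label{main}
c\Big(\frac{m}{\sqrt{\log m}\,\log\log m}\Big)^{\frac2q-1}
\le \BH^{\rm pol}_{\ell_{p,q}}(m)\le
C_q\Big(\frac{m}{\sqrt{\log m}}\Big)^{\frac2q-1}.
\end{equation}
Thus the exponent of growth is exactly $2/q-1$. We do not remove the factor $\log\log m$ between the two sides, and we do not find the exact exponent for multilinear forms.

Degree reduction by splitting the variables is the method of \cite{BPS} and, with random splittings, of \cite{PT}. Used with hypercontractivity, it loses a constant factor each time the degree is halved. We show that, for the coefficients of rank about $e^{tm}$, the degree can be divided by a power of $t$ at a comparable cost. The tool is Theorem \ref{spread}.

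Several of our devices come from other settings. Spread measures are familiar from \cite{ALWZ}, revealing variables according to their influence from \cite{AA}, and conditioning on random coordinates from \cite{RT}. Bourgain \cite{Bo} applied Knothe's map to the distribution of polynomials; for related dimension-free estimates for analytic functions see \cite{NSV}.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants, and $\kappa=\frac1q-\frac12$. With absolute constants,
\begin{equation}\label{norms}
\|x\|_{p,q}^q\asymp\sum_{k\ge1}k^{q/p-1}(x_k^*)^q\asymp\sum_{i\ge0}\big(2^{i/p}x^*_{2^i}\big)^q .
\end{equation}
All polynomials are analytic. Their norms and the pairing $\langle g,h\rangle=\int g\bar h$ refer to the Haar probability on the torus. For a multi-index $\alpha$, let $[\alpha]$ be its support, $s(\alpha)$ the size of the support, and $w(\alpha)=|\alpha|-s(\alpha)$. Its restriction to a set $A$ is $\alpha_A$.

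We use Helson's inequality \cite{He}: every polynomial $g$ satisfies
\[
\sum_\alpha\frac{|\widehat g(\alpha)|^2}{\prod_j(1+\alpha_j)}\le\|g\|_1^2 .
\]

\begin{lemma}\label{moments}
Let $h$ have degree at most $d$, with at most $k$ variables in each monomial. Then $\|h\|_4^2\le e^{\sqrt{kd}}\|h\|_2^2$, and $|\langle g,h\rangle|\le e^{\sqrt{kd}}\|g\|_1\|h\|_2$ for every polynomial $g$.
\end{lemma}

\begin{proof}
On the spectrum of $h$ we have $\prod(1+\alpha_j)\le(1+d/k)^k\le e^{\sqrt{kd}}$, so Helson's inequality gives the second estimate. A monomial $z^\beta$ of $h^2$ has at most $\prod(1+\beta_j)\le(1+d/k)^{2k}$ factorizations. The Cauchy--Schwarz inequality gives the first estimate.
\end{proof}

We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. Suppose that $y$ lies in a torus determined by a $\sigma$-field $\F$, and has conditional density $Q$ given some $\sigma$-field containing $\F$ and $\alpha$. Then, by convexity of relative entropy,
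\begin{equation}\label{info}
\mathsf I(\alpha;y\mid\F)\le\E\log Q(y).
\end{equation}
For a random multi-index $\alpha$ with finitely many values, put
\[
X_j(\F)=-\log\PP(\alpha_j\ne0\mid\F).
\]

\begin{lemma}\label{code}
Let $\F\subset\G$, and order the indices in an $\F$-measurable way. Then
\begin{itemize}
\item[\rm(a)] $\E\big[1_{\alpha_j\ne0}\,(X_j(\G)-X_j(\F))_+\mid\F\big]\le\PP(\alpha_j\ne0\mid\F)$;
\item[\rm(b)] $\E\sum_{j\in[\alpha]}\big(X_j(\F,\alpha_{<j})-X_j(\G,\alpha_{<j})\big)_+\le\mathsf I(\alpha;\G\mid\F)+\E|\alpha|$;
\item[\rm(c)] $\mathsf H(\alpha\mid\F)\le\E\sum_{j\in[\alpha]}X_j(\F,\alpha_{<j})+2\E|\alpha|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $x_+\le e^x$ and condition on $\G$.

For (b), let $\rho$ and $\rho'$ be the probabilities of $\alpha_j\neq0$ given $(\F,\alpha_{<j})$ and $(\G,\alpha_{<j})$. Jensen's inequality gives $\E(1-\rho')\log\frac{1-\rho'}{1-\rho}\ge0$. Hence $\E\rho'\log(\rho'/\rho)\le\mathsf I(\alpha_j;\G\mid\F,\alpha_{<j})$. Sum by the chain rule, and bound the negative parts by (a).

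For (c), the binary entropy of $\rho$ is at most $\rho\log(1/\rho)+\rho$, and a positive integer variable has entropy at most $\log 2$ times its mean. Apply the chain rule again.
\end{proof}

\section{Lower estimates}

\begin{theorem}\label{lower}
The left inequality in \eqref{main} holds. Moreover, $\BH^{\rm mult}_{\ell_{p,1}}(m)\ge c\,m^{0.73}$.
\end{theorem}

We may assume that $m$ is large. As in the Boolean address function, a few variables will select one of many polynomials. Three lemmas are needed. The first modifies the unitary chain of \cite{BH}.

\begin{lemma}\label{chain}
For $r\ge2$ and $n\ge1$ there is an $r$-linear form $g_n$ with $\|g_n\|_\infty\le1$ which has, for each $1\le i<r$, at least $n^r2^i$ coefficients of squared modulus at least $(6rn^{r+1}2^i)^{-1}$.
\end{lemma}

\begin{proof}
On $\mathbb C^{3n}=\mathbb C^n\oplus\mathbb C^{2n}$, let $O$ rotate each plane spanned by $e_k,e_{n+k}$, $k\le n$, through the angle $\arcsin r^{-1/2}$. Put $M=(F_n\oplus F_{2n})O$, where $F_n,F_{2n}$ are the unitary Fourier matrices. Let $u$ and $v$ be the constant unit vectors of the first and second summand. With $D(z)$ the diagonal matrix of $z$, set
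\[
g_n=\big\langle D(z^r)MD(z^{r-1})\cdots MD(z^1)u,v\big\rangle .
\]
Then $\|g_n\|_\infty\le1$. Take the first $r-i$ indices in the first summand and the other $i$ in the second. Each such coefficient has squared modulus at least $(1-1/r)^{r-2}/(rn^{r+1}2^{i+1})$.
\end{proof}

\begin{lemma}\label{assemble}
Let $s_1,\dots,s_K$ be $d$-homogeneous polynomials in at most $2d$ variables, where $d\le\sqrt m$ and $Kd\le m$. Suppose that $\sum|s_j|\le1$ on the torus and $\|s_j\|_2\ge\sigma\ge1/m$. Then
\[
\BH^{\rm pol}_{\ell_{p,q}}(m)\ge c\,\sigma K^{1/q}m^{\kappa}.
\]
If the $s_j$ are $d$-linear in the same blocks of variables, the same bound holds for $\BH^{\rm mult}_{\ell_{p,q}}(m)$.
\end{lemma}

\begin{proof}
Put $r=m-d$ and $f=\sum_js_jg_{2^j}$, using new variables for each $g_{2^j}$. Then $\|f\|_\infty\le1$. Since $s_j$ has at most $8^d$ monomials, those $\beta$ with $|\widehat s_j(\beta)|^2\ge2^{-r/2}$ carry squared norm at least $\sigma^2/2$.

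Fix $r/2+1\le i<r$. For each such $\beta$, apply Lemma \ref{chain} with the largest $i'$ satisfying $2^{i'}\le2^i|\widehat s_j(\beta)|^2$. Summing over $\beta$, we find at least $\sigma^22^{jr+i-2}$ coefficients of $f$ with squared modulus at least $(6m\,2^j2^{jr+i})^{-1}$.

Choose an integer $l$ with $2^{-l}\le\sigma^2/4<2^{1-l}$, and put $N=2^{jr+i-l}\ge2^{jr}$. Then
\[
N^{1/p}\,\widehat f^{\,*}_N\ge c\,\sigma m^{-1/2}2^{-jd/(2m)}\ge c\,\sigma m^{-1/2}/\sqrt2 .
\]
The pairs $(j,i)$ give at least $Km/4$ different powers $N$ of two. Now use \eqref{norms}.
\end{proof}

The third lemma uses a variant of Newman's rational approximation \cite{Ne}. Blaschke products and Fej\'er means also enter the lower estimates of \cite{PT}.

\begin{lemma}\label{select}
For $l\ge2$ there are $l\le d\le Cl\log^2l$ and $2^l$ homogeneous polynomials $s_j$ of degree $d$ in $l+1$ variables such that $\sum|s_j|\le1$ and $\|s_j\|_2^2\ge c2^{-l}$.
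\end{lemma}

\begin{proof}
Put $h=\lceil\log_2l\rceil$ and
\[
N(x)=\prod_{k=0}^h(x+2^{-k})^h,\qquad\psi(x)=\frac{N(x)^2}{N(x)^2+N(-x)^2}.
\]
For $1/l\le x\le1$, one of the ratios $|x-2^{-k}|/(x+2^{-k})$ is at most $1/3$. Hence $\psi(x)\ge1-l^{-2}$ there.

Multiply $\psi((z+z^{-1})/2)$ by the Blaschke product of its poles in the disc. The result $\phi$ is rational of degree at most $Ch^2$ and analytic on the closed disc. It satisfies $|\phi(z)|+|\phi(-z)|=1$ on $\T$, and $\|\phi\|_2^2\ge\frac12(1-l^{-2})^2(1-l^{-1})$. As $\phi$ maps the disc into itself with valence at most $Ch^2$, the area formula gives $\sum k|\widehat\phi(k)|^2\le Ch^2$.

The moduli of the $2^l$ functions $S=\prod_{k\le l}\phi(\pm y_k)$ add up to $1$ on $\T^l$. Each satisfies $\|S\|_2^2\ge c2^{-l}$ and $\sum|\beta||\widehat S(\beta)|^2\le\frac d4\|S\|_2^2$, for a common integer $l\le d\le Clh^2$. Apply the Fej\'er multiplier $(1-|\beta|/d)_+$. It is an average of rotations, and it keeps at least $1/8$ of each squared norm. Finally, homogenize with one more variable.
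\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Apply Lemmas \ref{assemble} and \ref{select}, taking for $K=2^l$ the largest power of two below $cm/(\log m\,(\log\log m)^2)$. We get the lower bound $c(Km)^\kappa$, which is the first assertion.

For the second, let $d=\lceil\log m/\log(\pi/2)\rceil$, $K=\lfloor m/d\rfloor$, and
\[
s_j(y,y')=\prod_{k\le d}\frac{y_k+\zeta_{jk}y'_k}2
\]
with independent uniform $\zeta_{jk}\in\T$. At a fixed point of the torus the $|s_j|$ are independent, lie in $[0,1]$, and have mean $(2/\pi)^d\le1/m$. So $\E\exp\sum|s_j|\le e^2$. Rounding the $2d$ variables to $m$-th roots of unity changes $\sum|s_j|$ by at most $\pi$. Hence some choice of the $\zeta_{jk}$ gives $\sum|s_j|\le C\log^2m$ everywhere. Lemma \ref{assemble} applies with $\sigma=c2^{-d/2}/\log^2m$. It remains to note that $\frac32-\frac{\log2}{2\log(\pi/2)}>0.73$.
\end{proof}

\section{Polynomials with spread spectrum}

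Suppose that no set of variables occurs too often in the monomials of $h$. The next theorem says that $h$ then behaves, when tested against bounded polynomials, as if its monomials had few variables.

\begin{theorem}\label{spread}
Let $\tau\ge22$, $d\in\mathbb N$ and $S,w,\Gamma\ge0$. Let $h$ have degree at most $d$ and $\|h\|_2=1$. Assume that $w(\alpha)\le w$ on its spectrum, and that
\[
\sum_{[\alpha]\supset B}|\widehat h(\alpha)|^2\le e^{S-\tau|B|}\quad\text{for every set }B .
\]
Put $k=\lceil24(S+d)/\tau\rceil$ and $R=k+\sqrt{kw}+\Gamma/\tau$. Then there is a function $\tilde h$ with $\|\tilde h\|_2\le3$ and $\|\tilde h\|_4\le e^{CR}$ such that every polynomial $g$ satisfies
\[
|\langle g,\tilde h\rangle|\le e^{CR}\|g\|_1,\qquad
|\langle g,h-\tilde h\rangle|\le6\|g\|_1+3e^{-\Gamma}\|g\|_\infty .
\]
\end{theorem}

\begin{proof}
We first treat $g$ of degree at most $2d$. Put $T=e^{\tau/4}$.

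\smallskip
\emph{Step 1: a stopping rule.} Reveal the coordinates of a uniform point $x\in\T^n$ one at a time. Write $h_x,g_x$ for the polynomials in the hidden variables obtained by substituting the revealed values. As long as there is a hidden $j$ with
\[
\big\|h_x-h_x|_{z_j=0}\big\|_2\le T^{-1}\|h_x\|_2,
\]
reveal the first such coordinate. Almost surely $h_x\neq0$ at all stages.

Let $W$ be the final set of hidden variables. The squares of the left sides above add up to at most $d\|h_x\|_2^2$, so $|W|\le dT^2$. Given the revealed coordinates, the hidden ones are uniform. Thus at the final stage $\langle g,h\rangle=\E\langle g_x,h_x\rangle$, and $P=\|h_x\|_2^2$ has mean $1$.

\smallskip
\emph{Step 2: monomials with many hidden variables.} Write $h_x=h_x'+h_x''$, where $h''_x$ consists of the monomials with at least $k$ variables. Let $h^B$ be the part of $h$ with $[\alpha]\supset B$. With sums over $|B|=k$, Lemma \ref{moments} gives
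\begin{align*}
\E\|h''_x\|_2^2\le\sum_B\E\,1_{B\subset W}|h^B|^2
&\le\Big(\E\tbinom{|W|}k\Big)^{1/2}\Big(\sum_B\|h^B\|_4^4\Big)^{1/2}\\
&\le\big(e^dT^{2k}\big)^{1/2}\big(e^{2d}\,2^de^{S-\tau k}\big)^{1/2}\le e^{-4d}.
\end{align*}
The same lemma gives $\|g\|_2\le e^{2d}\|g\|_1$. Consequently
\begin{equation}\label{many}
|\E\langle g_x,h_x''\rangle|\le\|g\|_1 .
\end{equation}

\smallskip
\emph{Step 3: small values of $P$.} The degree of $h_x'$ is at most $k+w$. Put
\[
A=e^{\sqrt{k(k+w)}},\qquad\lambda^{1/4}=A\,e^{11(26d+\Gamma)/\tau},\qquad h_0(x)=1_{P\le\lambda}\,h_x'(x_W).
\]
Then $A,\lambda\le e^{CR}$, and Lemma \ref{moments} yields
\begin{equation}\label{small}
\|h_0\|_2\le1,\qquad\|h_0\|_4^4\le A^2\lambda,\qquad|\langle g,h_0\rangle|\le A\sqrt\lambda\,\|g\|_1 .
\end{equation}

\smallskip
\emph{Step 4: large values of $P$.} We claim that
\begin{equation}\label{large}
\big|\E\,1_{P>\lambda}\langle g_x,h_x'\rangle\big|\le\|g\|_1+e^{-\Gamma}\|g\|_\infty .
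\end{equation}
Take independent uniform $\xi_j\in[0,1]$, and run the rule again with coordinates generated as follows. When $j$ is chosen, consider the probability density
\[
\varrho(v)=\|h_x(e^{2\pi iv},\cdot)\|_2^2\big/\|h_x\|_2^2,\qquad0\le v\le1,
\]
where $e^{2\pi iv}$ is substituted for $z_j$. Define $u_j$ by $\int_0^{u_j}\varrho=\xi_j$, and reveal $x_j=e^{2\pi iu_j}$. The choice of $j$ gives $\|\varrho-1\|_1\le4/T$, so $|u_j-\xi_j|\le2/T$. The product of the factors $\varrho(u_j)$ is $P$. Hence the law of this run has density $P$ with respect to the law of the original run.

For $z\in\mathbb C$ and revealed $j$, put $x_j(z)=\exp\big(2\pi i(\xi_j+z(u_j-\xi_j))\big)$. The order of revelation, $W$, $P$ and $h_x'$ continue to refer to $x=x(1)$. Define the entire function
\[
G(z)=\E_\xi\,1_{P>\lambda}\,P^{-1}\langle g_{x(z)},h_x'\rangle .
\]
Then $G(1)$ is the expectation in \eqref{large}, and
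\begin{equation}\label{G}
|G(z)|\le A\,\E_\xi\,1_{P>\lambda}\,P^{-1/2}\|g_{x(z)}\|_1 .
\end{equation}

For $0\le z\le1/4$, the map $\xi_j\mapsto(1-z)\xi_j+zu_j$ is an increasing bijection of $[0,1]$. Almost everywhere its derivative is $1-z+z/\varrho(u_j)\ge\varrho(u_j)^{-z}$. By a change of variable, $\|g_{x(z)}\|_1\|h_x\|_2^{-2z}$ is therefore a supermartingale along the run. So $\E_\xi P^{-z}\|g_{x(z)}\|_1\le\|g\|_1$, and \eqref{G} gives
\[
|G(z)|\le A\lambda^{-1/4}\|g\|_1\qquad(0\le z\le1/4).
\]
For $|z|\le T$ we have $|x_j(z)|\le e^{4\pi}$. Since $\deg g\le2d$,
\[
|G(z)|\le A\lambda^{-1/4}e^{26d}\|g\|_\infty\qquad(|z|\le T).
\]

Apply the three circles theorem to $G((\zeta+2+\zeta^{-1})/16)$ on $1\le|\zeta|\le T$. The unit circle is mapped onto $[0,1/4]$, and some $\zeta_0\in(1,14)$ is mapped to $1$. With $\theta=\log\zeta_0/\log T\le11/\tau$, the choice of $\lambda$ gives
\[
|G(1)|\le\|g\|_1^{1-\theta}\big(e^{-\Gamma}\|g\|_\infty\big)^\theta .
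\]
This proves \eqref{large}.

\smallskip
\emph{Step 5: arbitrary degree.} Let $\mathcal V$ be convolution, along the rotations $x\mapsto\zeta x$, with the de la Vall\'ee Poussin kernel. It is self-adjoint, fixes $h$, maps polynomials to polynomials of degree at most $2d$, and has norm at most $3$ on every $L_r$. Put $\tilde h=\mathcal Vh_0$ and apply \eqref{many}--\eqref{large} to $\mathcal Vg$.
\end{proof}

We use this theorem to replace a random monomial by a random point of the torus. A random variable $S\ge0$ is called a \emph{$\tau$-defect} of a random multi-index $\alpha$ if
\[
\E\big[e^{-S}1_{B\subset[\alpha]}\big]\le e^{-\tau|B|}\quad\text{for every set }B.
\]
When $L\|g\|_2^2\ge1$, let $u$ be the least number with $\int_{|g|\le u}|g|^2\ge36^{-2}L^{-1}$. We denote by $Q[g,L]$ the probability density proportional to $|g|^21_{|g|\le u}$. Thus $Q[g,L]\le CL|g|^2$.

\begin{lemma}\label{transfer}
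Let $\|g\|_\infty\le1$ and $\PP(\alpha=\beta)\le L|\widehat g(\beta)|^2$ for all $\beta$. Let $S$ be a $\tau$-defect of $\alpha$, where $\tau\ge22$, and put
\[
k=1+\frac{\E S+\E|\alpha|}\tau,\qquad R=k+\sqrt{k\,\E w(\alpha)}+\frac{\log L}\tau .
\]
Then
\[
L\|g\|_1^2\ge e^{-CR},\qquad\log\|Q[g,L]\|_\infty\le C\big(R+\log(L\|g\|_2^2)\big).
\]
These conclusions always hold with $R=1+\E|\alpha|$.
\end{lemma}

\begin{proof}
With probability at least $1/2$, each of $S$, $|\alpha|$, $w(\alpha)$ is at most six times its mean. Let $\nu$ be the law of $\alpha$ given this event. Define $h$ by $|\widehat h|^2=\nu$, with the phases of $\widehat g$. Since $\nu\le2L|\widehat g|^2$, we have $\langle g,h\rangle\ge(2L)^{-1/2}$.

Apply Theorem \ref{spread} with $6\E S+1$ in place of $S$, and with $d=1+\lfloor6\E|\alpha|\rfloor$, $w=6\E w(\alpha)$, $\Gamma=\log(15\sqrt L)$. We get
\[
6\|g\|_1+|\langle g,\tilde h\rangle|\ge\tfrac12L^{-1/2},
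\]
which implies the first assertion.

Put $H=6+|\tilde h|$, so that $\|H\|_2\le9$. For $u=16L\|H\|_4^2\|g\|_2^3$, H\"older's inequality gives
\[
\int_{|g|>u}|g|H\le\|H\|_4\|g\|_2^{3/2}u^{-1/2}=\tfrac14L^{-1/2}.
\]
Hence $\int_{|g|\le u}|g|H\ge\frac14L^{-1/2}$, and so $\int_{|g|\le u}|g|^2\ge36^{-2}L^{-1}$. Therefore $\|Q[g,L]\|_\infty\le CLu^2\le e^{CR}(L\|g\|_2^2)^3$.

For the last statement, take $S=\tau|\alpha|$ and let $\tau\to\infty$.
\end{proof}

\section{The polynomial BH-inequality for Lorentz spaces}

\begin{theorem}\label{upper}
For each $1\le q<2$ there is $C_q$ such that for all $m\ge2$
\[
\BH^{\rm pol}_{\ell_{p,q}}(m)\le C_q\Big(\frac{m^2}{\log m}\Big)^{\frac1q-\frac12}.
\]
\end{theorem}

The proof needs two lemmas. One lowers the degree, and the other passes from a low degree to first derivatives. We first fix their common setting.

Let $f$ be $m$-homogeneous with $\|f\|_\infty\le1$, and let $\alpha^0$ be a random multi-index of degree $m$. A \emph{restriction} is a pair $\omega=(V,x)$ with $V\subset\{1,\dots,n\}$ and $x\in\T^{V^c}$. Substituting $x$ in $f$ gives a polynomial $f_\omega$ in the variables of $V$. For $1\le a\le m$, let $\mu_a$ be the law under which each index belongs to $V$ independently with probability $a/m$, and $x$ is uniform.

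An \emph{$(a,L)$-state} is a random restriction $\omega=(V,x)$, coupled with $\alpha^0$, such that:
\begin{itemize}
\item $V$ is distributed as under $\mu_a$ and is independent of $\alpha^0$;
\item with $\alpha=\alpha^0_V$, the law of $(\omega,\alpha)$ is at most $L|\widehat{f_\omega}(\alpha)|^2\,d\mu_a(\omega)$.
\end{itemize}
The point $x$ need not be uniform. Note that $\E|\alpha|=a$.

Fix an integer $t$ larger than a suitable absolute constant, and put $\eta=t\,\E w(\alpha^0)/m$. Then $\E w(\alpha)=a\eta/t$ in every state. Give the indices fresh independent uniform labels $u_j\in[0,1]$, order them by their labels, and let $T_s=\{j:u_j\le s\}$. Write
\[
X_j=X_j(\omega,u,\alpha_{<j}),\qquad X_j^s=X_j(\omega,T_s,\alpha_{T_s\setminus\{j\}}),
\]
and define
\[
\Phi(s)=\frac1a\E\sum_{j\in[\alpha]}(X_j^s-t)_+,\qquad
\Psi(s)=\frac1a\E\sum_{j\in[\alpha]}(t-X_j^s)_+ .
\]
We follow the two numbers $\Lambda=\int_0^1\Phi$ and $U=\int_0^1\Psi$. They measure how far the information carried by a variable of $\alpha$ lies above and below $t$. Clearly $U,\eta\le t$.

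For every interval $I\subset[0,1]$, conditioning on $u_j$ gives
\[
\E\sum_{j\in[\alpha],\,u_j\in I}(X_j-t)_+=a\int_I\Phi ,
\]
and similarly for $\Psi$. By Lemma \ref{code}(a),
\begin{equation}\label{mono}
\Phi(s')\le\Phi(s)+1,\qquad\Psi(s')\ge\Psi(s)-1\qquad(s\le s').
\end{equation}

\subsection{Lowering the degree}

\begin{lemma}\label{step}
Consider an $(a,L)$-state with $\log L\le4t$. Let $4\le K\le t^{1/3}$ and $a'=a/K\ge1$. Then there are an $(a',CL)$-state, with parameters $\Lambda',U'$, and a number $\Delta\ge1$ such that
\[
\Lambda'\ge\Lambda-\varepsilon,\qquad U'\le U-\Delta+\varepsilon+\frac{CK(U+\eta)}t,
\]
where
\[
\varepsilon=C\Big(1+\frac t{a'}+\frac{K^2\Delta+\Lambda'}t\Big).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/K$ and
\[
\Phi_0=K\int_0^\delta\Phi,\qquad\Psi_0=K\int_0^\delta\Psi,\qquad\Delta=U-\Psi_0+2 .
\]
By \eqref{mono}, $\Delta\ge1$. Split $V$ into $A_0,A,B$ according as $u_j$ lies in $[0,\delta]$, $(\delta,2\delta]$ or $(2\delta,1]$. Set
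\[
W=\{j\in V\setminus A_0:X_j^\delta\le t/2\},\qquad V'=V\setminus(A_0\cup W).
\]
These two sets are determined by $(\omega,A_0,\alpha_{A_0})$.

\smallskip
\emph{Step 1: construction.} We replace exponents by points of the torus three times: on $B\cap W$, then on $B\setminus W$, then on $A_0$.

Each time, let $\beta$ be the part of $\alpha$ to be replaced. Let $\zeta$ consist of $\omega$, $A_0$, $A$, the points already drawn, and the other exponents not yet replaced. Substituting those points in $f_\omega$ and taking the coefficient of those exponents gives a polynomial $g_\zeta$ with $\|g_\zeta\|_\infty\le1$. Let $\mu$ be the reference measure for $\zeta$, built from $\mu_a$, the law of the partition, counting measure and Haar measure. By Parseval's identity, $\int\|g_\zeta\|_2^2\,d\mu\le1$.

Inductively, the law of $(\zeta,\beta)$ is at most $L'|\widehat{g_\zeta}(\beta)|^2d\mu$, where $L'\le CL$. Let $D(\zeta)$ be the density of $\zeta$. Draw the new point $y$ with conditional density $Q=Q[g_\zeta,L'/D(\zeta)]$, given everything defined so far. The law of $(\zeta,y)$ is then at most $CL'|g_\zeta(y)|^2d\mu\,dy$, which continues the induction. After the third replacement we have an $(a',CL)$-state $\omega'$ whose set of free variables is $A$.

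Denote the three points and densities by $y_i,Q_i$. Put $I_i=\E\log\|Q_i\|_\infty$ and $I=I_1+I_2+I_3$. By Jensen's inequality, in each replacement
\begin{equation}\label{surplus}
\E\log\big(L'\|g_\zeta\|_2^2/D(\zeta)\big)\le\log L'\le Ct .
\end{equation}
Also $\E|\alpha_W|\le a\eta/t+2a\Psi(\delta)/t$ and $\Psi(\delta)\le2U+1$. So the last part of Lemma \ref{transfer} gives
\begin{equation}\label{I13}
I_1\le C\big(t+a(1+U+\eta)/t\big)\le C(t+a),\qquad I_3\le C(t+a').
\end{equation}

The order induced on $A$ is uniform given $(\omega',\alpha_A)$, so it may be used to compute $\Lambda'$ and $U'$. By \eqref{info}, $\mathsf I(\alpha_A;y_1,y_2,y_3\mid\omega,u)\le I$. Lemma \ref{code}(b) and (a), applied to $\alpha_A$, now yield
\begin{equation}\label{crude}
\Lambda'\ge\Phi_0-2-I/a',\qquad U'\le\Psi_0+2+I/a'.
\end{equation}

\smallskip
\emph{Step 2: the estimate of $I_2$.} Put
\[
S_0=\sum_{j\in[\alpha]\cap(B\setminus W)}(t/2-X_j)_+,\qquad\F=\sigma(\omega,A_0,A,\alpha_{A_0\cup A}).
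\]
For $E\subset B\setminus W$, successive conditioning shows that $\prod_{j\in E}1_{\alpha_j\ne0}e^{X_j}$ has mean at most $1$ given $\F$. Hence $S_0$ is, given $\F$, a $(t/2)$-defect of $\alpha_{B\setminus W}$.

For $j\in B$, the expression
\[
(t-X_j)_+-(t-X_j^\delta)_++(X_j-X_j^\delta)_+
\]
is nonnegative, and it dominates $(t/2-X_j)_+$ if $j\notin W$. Thus, by Lemma \ref{code}(a) and \eqref{mono},
\[
\E S_0\le a\int_{2\delta}^1\big(\Psi(s)-\Psi(\delta)\big)\,ds+a\le a\Delta .
\]

Let $\bar Q$ be the density of $y_1$ given $\F$. Conditioning also on $y_1$ multiplies the conditional law by $Q_1(y_1)/\bar Q(y_1)$. Therefore
\[
S=S_0+\log\|Q_1\|_\infty+\log_+(1/\bar Q(y_1))
\]
is a $(t/2)$-defect given $(\F,y_1)$, which is the datum $\zeta$ of the second replacement. We have $\E S\le a\Delta+I_1+1$. So the number $k$ of Lemma \ref{transfer} has mean $\bar k\le C(1+a\Delta/t)$.

For this replacement, $D(\zeta)$ is the product of the density of $\omega$, the conditional probability of $\alpha_{A_0\cup A}$, and $\bar Q(y_1)$. The first and last factors have nonnegative expected logarithm. Hence Lemma \ref{code}(c) and \eqref{mono} give
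\[
\E\log(1/D(\zeta))\le\mathsf H(\alpha_{A_0\cup A}\mid\omega,u)\le Ca'(t+\Phi_0).
\]
Now apply Lemma \ref{transfer}, together with \eqref{surplus} and $\sqrt{\bar ka}\le K\bar k+a'$. We obtain
\[
I_2/a'\le C\big(1+t/a'+(K^2\Delta+\Phi_0)/t\big).
\]
By \eqref{I13} and \eqref{crude}, $\Phi_0\le\Lambda'+C(K+t/a')+I_2/a'$. Since $t$ is large, it follows that
\begin{equation}\label{I2}
I_2/a'\le C\big(1+t/a'+(K^2\Delta+\Lambda')/t\big).
\end{equation}
The assertion about $U'$ follows from \eqref{I13}, \eqref{crude} and \eqref{I2}.

\smallskip
\emph{Step 3: the estimate of $\Lambda'$.} We show that only a fraction of order $\delta$ of the cost $I_1$ falls on $A\cap V'$. Put
\[
\G_0=\sigma(\omega,A_0,\alpha_{A_0},A\cap W,\alpha_{A\cap W}),\qquad\G_1=\sigma(\G_0,y_1).
\]
For $j\in V'$ and $i=0,1$, let
\[
Y^i_j=1_{\alpha_j\ne0}\,\big(X_j(\G_i,u,(\alpha_{V'})_{<j})-t\big)_+ .
\]
Apply Lemma \ref{code}(b) to $\alpha_{A\cap V'}$ to add $y_2,y_3$ to the conditioning. Then apply (a) to keep only the data used in $\Lambda'$. This gives
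\begin{equation}\label{r1}
a'\Lambda'\ge\E\sum_{j\in A\cap V'}Y_j^1-I_2-I_3-2a'.
\end{equation}

The density $Q_1$ does not depend on how $V'$ is divided between $A$ and $B$. So, given $\G_1$ and $\alpha$, the labels in $V'$ are still independent and uniform on $(\delta,1]$. Raising the label of $j$ only enlarges the conditioning in $Y_j^1$. Therefore (a) gives
\begin{equation}\label{r2}
\frac1\delta\,\E\sum_{j\in A\cap V'}Y_j^1\ge\frac1{1-2\delta}\,\E\sum_{j\in B\cap V'}Y_j^1-a .
\end{equation}

In the last sum, replacing $Y_j^1$ by $Y_j^0$ costs at most $I_1+a$, by (b) applied to $\alpha_{V'}$. For $j\in B$, the conditioning in $X_j$ contains that in $Y_j^0$. So passing to $1_{\alpha_j\ne0}(X_j-t)_+$ costs at most $a$, by (a). The indices of $B\cap W$ can be added at cost $a$, because there $(X_j-t)_+\le(X_j-X_j^\delta)_+$. Hence
\begin{equation}\label{r3}
\E\sum_{j\in B\cap V'}Y_j^1\ge a\int_{2\delta}^1\Phi-I_1-3a .
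\end{equation}

Combining \eqref{r1}--\eqref{r3},
\[
(1-2\delta)\Lambda'\ge\int_{2\delta}^1\Phi-6-\frac{I_1}a-\frac{I_2+I_3}{a'} .
\]
On the other hand, \eqref{crude} and \eqref{mono} give $2\delta\Lambda'\ge\int_0^{2\delta}\Phi-C-2I/a$. Add these two inequalities, and use \eqref{I13} and \eqref{I2}.
\end{proof}

\subsection{Passing to first derivatives}

Given $a\ge1$ and a restriction $\omega$, put
\[
g_j(z)=a^{-1}z_j\,\partial_j\big[f_\omega(e^{-1/a}z)\big],\qquad c_j=\|g_j\|_1 .
\]
Cauchy's estimate, in all directions of supremum norm one, gives
\[
\sum_j|g_j|\le\frac1{a(e^{1/a}-1)}\le1
\]
on the torus. Thus $\sum c_j\le1$. For $t\in\mathbb N$ define
\[
\gamma_t(\omega)^2=ae^t\sum_{r>ae^t}\Big(\frac r{ae^t}\Big)^{3/4}(c_r^*)^2 .
\]
Let $\beta_i$ be the sum of the $c_r^*$ over $ae^{i-1}<r\le ae^i$. For $r>ae^i$ we have $c_r^*\le C\beta_i/(ae^i)$. Hence $\gamma_t\le C\sum_{i\ge t}e^{-(i-t)/8}\beta_i$, and
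\begin{equation}\label{gamma}
\sum_{t\ge1}\gamma_t(\omega)\le C\quad\text{for every }\omega .
\end{equation}

\begin{lemma}\label{last}
There is an absolute constant $C_1\ge1$ with the following property. If an $(a,L)$-state satisfies $\log L\le4t$ and
\begin{equation}\label{hyp}
\Lambda\ge C_1\big(1+a(1+U+\eta)/t\big),
\end{equation}
then $\Lambda^2e^t\le CL\int\gamma_t^2\,d\mu_a$.
\end{lemma}

\begin{proof}
Let $D$ be the density of $\omega$ with respect to $\mu_a$, and put $\rho_j=\PP(\alpha_j\ne0\mid\omega)=e^{-X_j^0}$. On pairs $(\omega,j)$ consider the measure $d\pi=a^{-1}D\rho_j\,d\mu_a$. Its mass is at most $1$, and
\[
\int(X_j^0-t)_+\,d\pi=\Phi(0)\ge\Lambda-1 .
\]
As in the preceding proof, $S=\sum_{i\in[\alpha]}(t-X_i)_+$ is a $t$-defect of $\alpha$ given $\omega$. It satisfies $\E S=aU$ and $S\le t\,s(\alpha)$.

Write $\E_j$ for expectation given $\omega$ and $\alpha_j\ne0$, and put $d_j=\E_j|\alpha|$. Condition further on $|\alpha|\le2d_j$, an event of conditional probability at least $1/2$. The resulting law of $\alpha$ is at most $L_j|\widehat g_j|^2$, where
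\[
L_j=\frac{2La^2e^{4d_j/a}}{D\rho_j},
\]
and $S+X_j^0+\log2$ is a $t$-defect for it. Lemma \ref{transfer} gives
\begin{equation}\label{dom}
D\rho_j\le La^2c_j^2e^{R_j},
\end{equation}
with
\[
R_j=C\Big(1+\frac{d_j}a+\E_jw(\alpha)+\frac{\E_jS+d_j+X_j^0+a+\log_+(1/D)}t\Big).
\]

To integrate $R_j$, write $s=s(\alpha)$ and note that $\int\E_jY\,d\pi=a^{-1}\E[sY]$. Given $\alpha^0$, the variable $s$ is binomial with mean at most $a$. Independent sampling of $V$ gives
\[
\E[s|\alpha|]\le a(a+1),\qquad\E[s\,w(\alpha)]\le(a+1)\E w(\alpha).
\]
Since $s(s-2a)_+\le(s-a)_+^2$, we also have $\E[sS]\le2a\E S+ta$. Finally, $\E\log_+^2(1/D)\le1$, so $\E[s\log_+(1/D)]\le2a$. Altogether,
\begin{equation}\label{R}
\int R_j\,d\pi\le C\big(1+a(1+U+\eta)/t+\Phi(0)/t\big).
\end{equation}

Let $r_j$ be the position of $c_j$ in the decreasing rearrangement, and put $Z_j=\log_+(r_j/(ae^t))$. Then
\[
\int(X_j^0-t-2Z_j)_+\,d\pi\le\int e^{X_j^0-t-2Z_j}d\pi\le\frac1{ae^t}\sum_{r\ge1}\min\Big(1,\frac{ae^t}r\Big)^2\le2 .
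\]
So $\int Z_j\,d\pi\ge\Phi(0)/2-1$. If $C_1$ and $t$ are large, \eqref{hyp} and \eqref{R} imply $\int(Z_j-2R_j)_+\,d\pi\ge\Lambda/4$. By the Cauchy--Schwarz inequality and \eqref{dom},
\[
\frac{\Lambda^2}{16}\le\int_{Z_j>2R_j}Z_j^2\,d\pi\le La\int\sum_jZ_j^2e^{Z_j/2}c_j^2\,d\mu_a\le CLe^{-t}\int\gamma_t^2\,d\mu_a .\qedhere
\]
\end{proof}

\subsection{Summing over all scales}

\begin{proof}[Proof of Theorem \ref{upper}]
For each fixed $m$ the constant is finite \cite{DM}. We may therefore assume that $m$ is large in terms of $q$.

Order the coefficients of $f$ by decreasing modulus. For $i\ge0$, let $E_i$ be the set of multi-indices with rank in $[e^{im},e^{(i+1)m})$. Put
\[
\sigma_i^2=\sum_{\alpha\in E_i}|\widehat f(\alpha)|^2,\qquad b_i=e^{i/2}\sigma_i .
\]
By \eqref{norms} and H\"older's inequality on each $E_i$, we have $\|\widehat f\|_{p,q}\le Cm^\kappa\|b\|_q$. It remains to prove
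\begin{equation}\label{goal}
\|b\|_q\le C_q(m/\log m)^\kappa .
\end{equation}

Call $i\ge1$ \emph{regular} if $b_i\ge b_{i-1}/2$ and $b_i\ge e^{-i/2}$. Every other $i\geq1$ satisfies $b_i\le b_{i-1}/2+e^{-i/2}$, and $b_0\le1$. So it suffices to prove \eqref{goal} for the restriction of $b$ to regular indices.

\smallskip
\emph{Step 1: the initial state.} For regular $i$, let $\alpha^0$ have law $\sigma_i^{-2}|\widehat f|^21_{E_i}$. The empty restriction is an $(m,L_0)$-state, with $L_0=e^i/b_i^2\le e^{2i}$. Every atom of $\alpha^0$ has mass at most
\[
\frac{\sigma_{i-1}^2}{|E_{i-1}|\,\sigma_i^2}\le8e^{1-im}.
\]
Hence $\mathsf H(\alpha^0)\ge(i-1)m$, and Lemma \ref{code}(c) gives $\E\sum_{j\in[\alpha^0]}X_j\ge(i-3)m$.

Denote the parameters of this state by $\Lambda_0,U_0$. For any threshold $t$,
\[
\Lambda_0-U_0-\eta=\frac1m\E\sum_{j\in[\alpha^0]}X_j-t\ge i-3-t .
\]
Let $v_i$ be the value of $\Lambda_0$ for $t=i$. As $t$ increases, $\Lambda_0$ decreases and $U_0+\eta$ increases. So for $t=i-l$ with $3\le l<i$,
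\begin{equation}\label{init}
\Lambda_0\ge U_0+\eta+l-3,\qquad\Lambda_0\ge v_i,\qquad U_0+\eta\le v_i+3 .
\end{equation}

\smallskip
\emph{Step 2: a square sum.} Put $\tau_0=\log m/\sqrt{\log\log m}$. We claim that for $\tau\ge\tau_0$
\begin{equation}\label{square}
\sum_{\substack{\tau\le i<2\tau\\ i\ \rm regular}}(1+v_i)^2b_i^2\le C\exp\Big(\frac{C\log m}{\log\tau}\Big).
\end{equation}
Let $N=\lceil4\log m/\log\tau\rceil$. Then $N/\tau\to0$ as $m\to\infty$, uniformly in $\tau\ge\tau_0$. With large absolute integers $M_1$ and $M_2$, chosen in this order, set
\[
a_*=\frac\tau{M_1N},\qquad l=M_2N,\qquad t=i-l .
\]

If $m\le4a_*$, put $a=m$ and $J=0$. Otherwise put $a=a_*$, and take the least $J\ge1$ for which $K=(m/a)^{1/J}\le\tau^{1/4}$. Then $J\le N$ and $4\le K\le t^{1/3}$. Apply Lemma \ref{step} $J$ times. This is allowed, because $\log L\le2i+CN\le4t$ throughout.

Let $\Lambda_k,U_k,\Delta_k,\varepsilon_k$ be the resulting numbers. Put $\mathcal E=\sum\varepsilon_k$ and $\Lambda^*=\max_{0\le k\le J}\Lambda_k$. If $J\ge1$, summing the inequalities for $U_k$ gives
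\[
\sum\Delta_k\le U_0+\mathcal E+CKJ\le\Lambda^*+\mathcal E+CKJ .
\]
Insert this in the definition of the $\varepsilon_k$, and sum the geometric series of the terms $t/a'$. Uniformly as $m\to\infty$, we get
\[
\mathcal E\le CM_1N+o(1)(\Lambda^*+\mathcal E).
\]
By \eqref{init}, $\Lambda^*\ge M_2N-3$. If $M_2$ is large in terms of $M_1$, it follows that $\mathcal E\le\Lambda^*/2$. Consequently $\Lambda_J\ge\Lambda^*/2$. Both conclusions are trivial if $J=0$.

Next we check \eqref{hyp} for the last state. If $N\le\sqrt\tau$, the product of the $J$ factors $1+CK/t$ is bounded. Lemma \ref{step} then gives
\[
U_J+\eta\le C(U_0+\eta+\mathcal E)\le C\Lambda^*,
\]
while $a/t\le8/M_1$. If $N>\sqrt\tau$, then $a(1+U_J+\eta)/t\le3a\le12N/M_1$. In both cases
\[
a(1+U_J+\eta)/t\le C\Lambda^*/M_1,
\]
with $C$ independent of $M_1$ and $M_2$. Thus \eqref{hyp} holds when these constants are large.

Lemma \ref{last}, with $L\le C^Je^i/b_i^2$, now gives
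\[
(1+v_i)^2b_i^2\le e^{CN}\int\gamma_{i-l}^2\,d\mu_a .
\]
The numbers $a$ and $l$ do not depend on $i\in[\tau,2\tau)$. So \eqref{square} follows from \eqref{gamma}.

\smallskip
\emph{Step 3: indices with small $v_i$.} Now take $l=\lfloor\kappa\log m\rfloor$. Let $\mathcal I$ be the set of regular $i$ with
\[
4+v_i\le\frac{li}{4C_1m}.
\]
For $i\in\mathcal I$ we have $i\ge m/l\ge2l$. With $t=i-l$, \eqref{init} gives
\[
C_1\big(1+m(1+U_0+\eta)/t\big)\le C_1+l/2\le\Lambda_0 .
\]
So Lemma \ref{last} applies directly to the initial state. Since $\mu_m$ is a point mass, it gives $b_i\le Ce^{l/2}\gamma_{i-l}$. By \eqref{gamma},
\[
\sum_{i\in\mathcal I}b_i\le Cm^{\kappa/2}.
\]

\smallskip
\emph{Step 4: conclusion.} Since $b_i\le e^{i/2}$, the indices $i<2\tau_0$ contribute $m^{o(1)}$ to $\|b\|_q$. A regular $i\in[\tau,2\tau)$ outside $\mathcal I$ satisfies $1+v_i\ge c_q\max(1,\tau\log m/m)$. By \eqref{square} and H\"older's inequality, the $\ell_q$-norm of these $b_i$ is at most
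\[
C_q\,\tau^\kappa\exp\Big(\frac{C\log m}{\log\tau}\Big)\min\Big(1,\frac m{\tau\log m}\Big).
\]
Sum over the powers of two $\tau\ge\tau_0$. Those with $\tau\le\sqrt m$ contribute $m^{\kappa/2+o(1)}$. For the others the exponential factor is bounded. Since $0<\kappa\le1/2$, they contribute at most $C_q(m/\log m)^\kappa$. This proves \eqref{goal}.
\end{proof}

\subsection{Dirichlet series}

A Dirichlet polynomial $D=\sum a_nn^{-s}$ is called $m$-homogeneous if $a_n=0$ unless $n$ has exactly $m$ prime factors, counted with multiplicity. Bohr's correspondence identifies these isometrically with $m$-homogeneous polynomials on polydiscs; see \cite{DM}. So \eqref{main} and \eqref{norms}, with $q=1$, give a quantitative form of the application in \cite{DM}.

\begin{corollary}
For $m\ge3$, the least constant $K_m$ such that
\[
\sum_n\frac{a_n^*}{n^{\frac{m-1}{2m}}}\le K_m\sup_{\operatorname{Re}s>0}|D(s)|
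\]
for all $m$-homogeneous Dirichlet polynomials satisfies
\[
\frac{cm}{\sqrt{\log m}\,\log\log m}\le K_m\le\frac{Cm}{\sqrt{\log m}} .
\]
\end{corollary}

\end{document}
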